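\documentclass[showkeys]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}

\title{Existence and uniqueness of vacuum thick branes in higher-dimensional $R^n$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All regular vacuum warped solutions with a flat world volume of codimension 1 are determined
analytically in $D$-dimensional $R-\alpha R^n$ gravity, for $\alpha>0$, $D\geq3$ and every real
$n>1$. A flat thick brane with anti-de Sitter space on both sides exists if and only if $2<n<D/2$.
It is unique up to the insertion of a flat layer, and it is real analytic in cubic gravity when the
layer is absent. The branes previously found numerically, in particular for $1<n<2$, are proved to
exist for all $1<n<D/2$. However, they are not vacuum solutions: each contains a thin brane, whose
tension we compute. We also show that analytic vacuum branes with a de Sitter or anti-de Sitter
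world volume exist in the whole range $1<n<D/2$.
\end{abstract}

\maketitle

\section{Introduction}

In braneworld models the observed Universe is a hypersurface in a spacetime of higher
dimension~\cite{RS}. A thick brane replaces this hypersurface by a smooth layer, which in general
relativity has to be supported by matter~\cite{review}. Gravity with a Lagrangian $F(R)$ has a scalar
degree of freedom of its own~\cite{DT}. One may therefore ask which of these theories support a thick
brane with no matter at all.

Exact examples have been obtained by fixing the geometry, or a first-order equation for it, and
reconstructing $F$. This gives smooth Randall-Sundrum walls~\cite{LLW,ZL} and wormholes with two
anti-de Sitter (AdS) boundaries~\cite{LLW}. Curved branes in a bulk of constant curvature were treated
in Ref.~\cite{Guo}.

For a prescribed Lagrangian one has to solve a nonlinear equation. The power-law model
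$F=R-\alpha R^n$ has been studied numerically in three papers. Asymptotically AdS branes were found
in five dimensions in Ref.~\cite{DFKK}. Ref.~\cite{DFNO} considered two warp factors in $D\geq6$
dimensions and reported solutions for $1<n<D/2$. Finally, Dzhunushaliev, Folomeev and
Serikbolova~\cite{DFS} presented a family of reflection-symmetric branes of codimension 1 in several
dimensions. They concluded that regular vacuum solutions require $1<n<2$ and are in general absent
for irrational $n$. The integration in Refs.~\cite{DFNO,DFS} starts from a warp function of the form
\begin{equation}
 \beta\simeq\gamma|x|^{\delta},\qquad \delta=\frac{2n-1}{n-1},
 \label{old}
\end{equation}
where $x$ is the distance from the brane and $\gamma$ is free.

Here we solve the existence and uniqueness problem for this model, in every dimension and for every
real $n>1$. We prove that the metrics generated by Eq.~\eqref{old} exist and are asymptotically AdS
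for all $1<n<D/2$. We also show that they have a delta-function source at $x=0$, even when the metric
is smooth there. Flat branes without a source do exist, but they belong to another branch,
\begin{equation}
 \beta\simeq\gamma_*|x|^{\nu},\qquad \nu=\frac{2(n-1)}{n-2},
 \label{new}
\end{equation}
with a fixed coefficient $\gamma_*$, and they occur exactly for $2<n<D/2$. To our knowledge this
branch has not been found before. For $n\leq2$ vacuum branes can be obtained by curving the world
volume.

Some of the ingredients are known. A thin brane in $F(R)$ gravity can show up only as a jump in the
normal derivative of $dF/dR$~\cite{PPD,DSS}. For $n=2$ and $D=5$ the cubic behavior \eqref{old} was
derived from such a brane in Ref.~\cite{PPD}, and the resemblance was noticed in Ref.~\cite{DFKK}.
The branch \eqref{new} leaves flat space at a finite distance by the mechanism familiar from
scalar-field compactons~\cite{Arodz}. Phase-space methods are standard in the cosmology of these
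models; see, e.g., Refs.~\cite{Carloni,ACU}.

Section~\ref{eqs} contains the field equations and a criterion for AdS asymptotics. Flat branes are
classified in Sec.~\ref{flat}, and curved ones are constructed in Sec.~\ref{curved}. The results and
their limitations are collected in Sec.~\ref{concl}.

\section{Field equations in $R^n$ gravity}
\label{eqs}

\subsection{General equations}

Let the spacetime have dimension $D=N+1\geq3$ and signature $(+,-,\dots,-)$. The action is
\begin{equation}
 S=-\frac12\int d^Dx\sqrt{|G|}\,F(R),\qquad F=R-\alpha R^n,\qquad \alpha>0,\quad n>1 .
 \label{action}
\end{equation}
With a source $T_A^B$, the field equations read
\begin{equation}
 \Phi R_A^B-\frac12\delta_A^BF+\left(\delta_A^B\Box-\nabla_A\nabla^B\right)\Phi=T_A^B,
 \qquad \Phi\equiv\frac{dF}{dR}.
 \label{field}
\end{equation}
For $T_A^B=0$ these are the equations solved in Refs.~\cite{DFKK,DFNO,DFS}. (In the action printed
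there, $R^n$ has a different relative sign and factor. We follow the field equations of those
papers.) For $R<0$ the symbol $R^n$ may be read either as $|R|^n$ or as $-|R|^n$. This covers all
integer $n$, and our results do not depend on the choice.

We use the metric
\begin{equation}
 ds^2=e^{2\beta(x)}\,\hat g_{\mu\nu}dx^\mu dx^\nu-dx^2,\qquad x\equiv x^N,
 \label{metric}
\end{equation}
where $\hat g_{\mu\nu}$ is an $N$-dimensional metric of constant curvature $\kappa$: flat for
$\kappa=0$, de Sitter for $\kappa>0$, and AdS for $\kappa<0$. Put
\[
 H=\beta',\qquad K=\kappa e^{-2\beta},\qquad u=1-\Phi,\qquad V=F-R\Phi,\qquad W=R\Phi-\frac D2F .
\]
The functions $u$ and $V$ vanish only at $R=0$. For $R\geq0$ we regard $R$, $V$ and $W$ as functions
of $u=\alpha nR^{n-1}$. With $p=n/(n-1)$,
\begin{equation}
 V=\frac{uR}{p}\propto u^p,\qquad \frac{dV}{du}=R,\qquad
 W=\frac R2\left[\frac{D-2n}{n}\,u-(D-2)\right].
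 \label{VW}
\end{equation}

The Ricci tensor has components $R_\mu^\nu=[H'+NH^2-(N-1)K]\delta_\mu^\nu$ and $R_N^N=N(H'+H^2)$.
The definition of $R$ and the two independent components of Eq.~\eqref{field} become
\begin{align}
 &2NH'=R-NDH^2+N(N-1)K, \label{eH}\\
 &\mathcal C\equiv2NHu'-V-N(N-1)(1-u)(H^2-K)=2T_N^N, \label{eC}\\
 &\mathcal B\equiv u''-Hu'-(N-1)(1-u)(H'+K)=T_0^0-T_N^N. \label{eB}
\end{align}
Using Eq.~\eqref{eH}, one verifies the identities
\begin{equation}
 \mathcal C'=2NH\mathcal B,\qquad N\mathcal B+\frac D2\,\mathcal C=N(u''+NHu')+W .
 \label{ident}
\end{equation}
The second one gives the vacuum trace equation,
\begin{equation}
 N(u''+NHu')=-W .
 \label{eT}
\end{equation}
Conversely, Eqs.~\eqref{eH} and \eqref{eT} imply $\mathcal C'=-DH\mathcal C$. A solution of these two
equations therefore solves all the vacuum equations if $\mathcal C=0$ at one point. The first
identity in \eqref{ident} is the Bianchi identity. It allows one to deduce $\mathcal B=0$ from
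$\mathcal C=0$ {\it only where $H\neq0$}.

By a {\it vacuum solution} we mean a function $\beta$ of class $C^2$ for which the action is
stationary under compactly supported variations of the metric. Equivalently,
$\mathcal B=\mathcal C=0$ in the sense of distributions. Equation~\eqref{eB} then says that
$(u'-Hu)'$ is continuous. Hence $u$ is of class $C^2$, and the equations hold pointwise. We call a
solution {\it regular} if it is defined for all real $x$ and $R$ is bounded.

We will twice use the following fact.
\begin{quote}
$(*)$ If $y''+fy'\geq c>0$ on a half-line $x\geq x_1$ and $f$ is bounded, then $y$ is unbounded.
\end{quote}
Indeed, for some $\epsilon>0$ one has $y''\geq c/2$ whenever $|y'|\leq\epsilon$. So $y'$ crosses this
strip at most once, over a finite distance, and eventually $|y'|\geq\epsilon$.

\subsection{Asymptotic behavior}
\label{asym}

In our conventions AdS space has $R>0$, and by Eq.~\eqref{eT} its curvature must be a zero of $W$.
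According to Eq.~\eqref{VW}, such a zero exists only for $n<D/2$. It is then given by
\begin{equation}
 u_*=\frac{n(D-2)}{D-2n}>n,\qquad
 R_*=NDk^2=\left[\frac{D-2}{\alpha(D-2n)}\right]^{\frac1{n-1}},
 \label{ads}
\end{equation}
where $k>0$ is the inverse AdS radius. For $D=5$ this agrees with Ref.~\cite{DFKK}; the formula in
Ref.~\cite{DFS} has $D$ in place of $D-2$ in the last bracket.

Let $1<n<D/2$, and define
\begin{equation}
 U(u)=\int_0^uW\,du,\qquad \mathcal E=\frac N2u'^2+U(u),\qquad\text{so that}\qquad
 \mathcal E'=-N^2Hu'^2 .
 \label{energy}
\end{equation}
The potential $U$ decreases strictly on $[0,u_*]$ and then increases to $+\infty$. For $u>0$,
Eqs.~\eqref{eH}, \eqref{eT} and $K'=-2HK$ form an analytic autonomous system for $(u,u',H,K)$.

Take a vacuum solution with $u>0$ and $H>0$ at $x_1$. Let $[x_1,x_2)$ be the largest interval to which
it can be continued with these inequalities. Suppose that on this interval
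\begin{equation}
 u\geq u_0,\qquad\text{where $u_0>0$ if $\kappa\geq0$, and $u_0>n$ if $\kappa<0$.}
 \label{lower}
\end{equation}
For $\kappa=0$ this is automatic. In that case Eq.~\eqref{eC} gives $u'>0$ whenever $u\leq1$, so that
$u\geq\min\{u(x_1),1\}$.

Since $\mathcal E$ and $|K|$ do not increase, $u$, $u'$ and $K$ are bounded. Equation~\eqref{eH} then
bounds $H$ from above. To bound it from below for $\kappa\geq0$, note that
$2NH'\geq R(u_0)-NDH^2$. For $\kappa<0$ we eliminate $K$ by means of $\mathcal C=0$ and obtain
\begin{equation}
 2NH'=\frac{u-n}{n(u-1)}\,R-2NH^2+\frac{2NHu'}{u-1}.
 \label{Hprime}
\end{equation}
In both cases there is an $h>0$ such that $H'>0$ whenever $H\leq h$. Hence $H\geq\min\{H(x_1),h\}$.

The solution thus stays in a compact part of the region $u>0$, $H>0$. It follows that $x_2=\infty$
and $K\to0$. On the limit set of the trajectory $\mathcal E$ is constant, so $u'=0$ there, and
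Eq.~\eqref{eT} gives $u=u_*$. Then $\mathcal C=0$ gives $H=k$. The eigenvalues of the linearized system
at this point are $-2k$, $-Dk$ and the roots of
\begin{equation}
 \lambda^2+Nk\lambda+\frac{D(D-2n)}{2n}\,k^2=0 .
 \label{roots}
\end{equation}
All have negative real parts, so the convergence is exponential. We have proved the following.

\medskip\noindent{\bf Lemma.} {\it Let $1<n<D/2$. A vacuum solution with $R>0$ and $H>0$ at one point,
obeying \eqref{lower} if $\kappa\neq0$, extends analytically to $x\to+\infty$ with $R>0$ and $H>0$.
Moreover, $R\to R_*$ and $\beta=kx+\mathrm{const}+o(1)$.}
\medskip

The roots of Eq.~\eqref{roots} are real for $n\geq2D^2/(D+1)^2$. This is the Breitenlohner-Freedman
bound~\cite{BF} for the scalar mode. It holds in particular for all $n\geq2$.

\section{Flat brane solutions}
\label{flat}

In this section $\kappa=0$. Equation~\eqref{eH} can then be written as
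\begin{equation}
 \left(e^{D\beta/2}\right)''=\frac{D}{4N}\,R\,e^{D\beta/2}.
 \label{convex}
\end{equation}

\subsection{The known solutions and their source}

Prescribe $u=H=\beta=0$ and $u'=c>0$ at $x=0$. With $u$ as the independent variable and $v=u'$,
Eqs.~\eqref{eT} and \eqref{eH} become
\[
 \frac{dv}{du}=-NH-\frac{W(u)}{Nv},\qquad \frac{dH}{du}=\frac{R(u)-NDH^2}{2Nv}.
\]
The right-hand sides are continuous in $u\geq0$ and Lipschitz in $(v,H)$ near $(c,0)$. There is
therefore a unique solution for small $x>0$. It has $\mathcal C=0$, since this holds at $x=0$. From
$u\simeq cx$ we get $R\simeq(cx/\alpha n)^{1/(n-1)}$. Equation~\eqref{convex} then gives $H>0$ and
precisely the behavior \eqref{old}, with
\[
 c=\alpha n\left[2N\gamma\,\delta(\delta-1)\right]^{n-1}.
\]
For $n<D/2$ the Lemma continues this solution to AdS space.

Now reflect it to $x<0$. The resulting metric is of class $C^2$ at least, but $u\simeq c|x|$ has a
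corner. All terms of $\mathcal B$ and $\mathcal C$ are locally bounded except $u''$, which contains
$2c\,\delta_{\rm Dirac}(x)$. This yields our first result.

\medskip\noindent{\bf Theorem 1.} {\it For every real $n$ with $1<n<D/2$ and every $\gamma>0$, there
is an even, asymptotically AdS metric with the behavior \eqref{old} that satisfies the vacuum
equations for $x\neq0$. It is not a vacuum solution. It solves Eq.~\eqref{field} with $T_N^N=0$ and}
\begin{equation}
 T_\mu^\nu=\sigma\,\delta_\mu^\nu\,\delta_{\rm Dirac}(x),\qquad
 \sigma=2\alpha n\left[2N\gamma\,\delta(\delta-1)\right]^{n-1}>0 .
 \label{tension}
\end{equation}

Joining two different halves does not remove the source, since the tension is then $c_++c_->0$.
For $n=2$ and $N=4$, Eq.~\eqref{tension} reads $\sigma=32\alpha\beta'''(0^+)$, which is the junction
condition of Ref.~\cite{PPD}.

As an example, take the values $N=3$, $n=3/2$, $\alpha=\gamma=1$ used in Ref.~\cite{DFS}. Here
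$\beta\simeq x^4$ and $R\simeq72x^2$ show no sign of a singularity. Nevertheless
$\Phi\simeq1-9\sqrt2\,|x|$, and $\sigma=18\sqrt2$. The equation $\mathcal C=0$, on which that paper is
based, cannot detect the source, because $H\,\delta_{\rm Dirac}(x)=0$.

\subsection{The solution that leaves flat space}
\label{leave}

To avoid the source we need a solution with $R>0$ and $H>0$ on an interval with left end
$a\geq-\infty$, such that
\begin{equation}
 u,\ u',\ H\to0\qquad\text{as }x\to a .
 \label{start}
\end{equation}
We now show that there is exactly one, up to a shift of $x$ and an additive constant in $\beta$.
Introduce
\[
 w=\frac{V}{N(N-1)H^2},\qquad ds=\frac{(N-1)H}{2u}\,dx,\qquad q=\frac{2D}{D-2}.
\]
The equation $\mathcal C=0$ becomes
\begin{equation}
 u'=\frac{N-1}{2}\,H\,(1-u+w).
 \label{uprime}
\end{equation}
Also, $w'/w=pu'/u-2H'/H$ and $R=pN(N-1)H^2w/u$. Equations~\eqref{uprime} and \eqref{eH} are therefore
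equivalent to the Lotka-Volterra system
\begin{equation}
 \frac{du}{ds}=u\,(1-u+w),\qquad \frac{dw}{ds}=w\left[p(1-w)+(q-p)u\right].
 \label{LV}
\end{equation}
Since $H>0$, the remaining equation $\mathcal B=0$ follows from \eqref{ident}. The fractional powers
have disappeared from the problem.

The point $(u,w)=(0,1)$ is a saddle of \eqref{LV}, with eigenvalues $2$ and $-p$. By the unstable
manifold theorem for analytic systems~\cite{CL}, the trajectories that approach it as $s\to-\infty$
lie on one analytic curve tangent to the unstable direction:
\begin{equation}
 w=1+\frac{q-p}{p+2}\,u+O(u^2).
 \label{sep}
\end{equation}
The half $u>0$ of this curve gives a solution obeying \eqref{start}.

Conversely, suppose that \eqref{start} holds. Near $a$ we have $u\leq1/2$, so that
$u'\geq(N-1)H/4$ and $u$ can serve as a coordinate. Equation~\eqref{eB} can be written as
$[u'-(N-1)(1-u)H]'=NHu'$. Integrating it from $a$ and using Eq.~\eqref{uprime}, we find
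\begin{equation}
 \frac{N-1}{2}\,H\,(w-1+u)=N\int_0^uH\,d\tilde u .
 \label{first}
\end{equation}
Since $H'\geq-DH^2/2$, we have $d\ln H/du\geq-q$. The integral in \eqref{first} is thus positive and
at most $ue^{qu}H(u)$. Consequently $w=1+O(u)$. The trajectory comes from the saddle and so coincides
with \eqref{sep}, which proves uniqueness.

Along the curve \eqref{sep}, Eq.~\eqref{uprime} gives
\begin{equation}
 u'=\sqrt{\frac{N-1}{N}\,V(u)}\;[1+O(u)],\qquad \frac{d\beta}{du}=\frac{1+O(u)}{N-1},
 \label{along}
\end{equation}
where the corrections are analytic in $u$. We normalize $\beta\to0$ as $x\to a$, and denote this
solution by $\beta=b(x)$. Because $V\propto u^p$, the distance $\int_0du/u'$ is finite if and only if
$p<2$. Hence
\begin{equation}
 a=-\infty\quad\text{for } 1<n\leq2,\qquad a \text{ is finite}\quad\text{for } n>2 .
 \label{dichotomy}
\end{equation}

Let $n>2$ and set $a=0$. Integrating \eqref{along}, we obtain $x=u^{1/\nu}A(u)$, where
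$1/\nu=1-p/2$ and $A$ is analytic with $A(0)>0$. This is the exponent $\nu>2$ of Eq.~\eqref{new}. The
relation $x^\nu=uA(u)^\nu$ can be inverted analytically, so $u$ and $b$ are convergent power series
in $x^\nu$. The leading coefficient follows from $u\simeq(N-1)b$, $R\simeq2Nb''$ and
$u=\alpha nR^{n-1}$:
\begin{equation}
 b(x)=\gamma_*x^\nu\left[1+O(x^\nu)\right],\qquad
 \gamma_*=\left\{\frac{N-1}{\alpha n\,[2N\nu(\nu-1)]^{n-1}}\right\}^{\frac1{n-2}}.
 \label{series}
\end{equation}
We put $b(x)=0$ for $x\leq0$. Both $b$ and $u$ are then of class $C^2$ across $x=0$, so there is no
source.

On this branch all three terms of Eq.~\eqref{eC} are of the same order near the brane. The exponent
$\delta$ results from neglecting the Einstein term $N(N-1)H^2$, which explains why the expansion
\eqref{old} does not contain the solution \eqref{series}.

For $n<D/2$ the Lemma shows that $b(x)$ is defined on the whole line and tends to AdS space as
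$x\to+\infty$. In one case it reduces to a quadrature. If $n=2D/(D+2)$, then $q=p$ and the curve
\eqref{sep} is the line $w=1$. This gives $b'=k\,[1-e^{-(D-2)b/2}]^{D/(D-2)}$.

\subsection{All regular solutions}

Let $\beta$ be any regular vacuum solution. The equation $\mathcal C=0$ has two immediate
consequences:
\begin{equation}
 H=0\ \Rightarrow\ R=0,\qquad\qquad R=0,\ H\neq0\ \Rightarrow\ u'=\frac{N-1}{2}H .
 \label{zeros}
\end{equation}

{\it The curvature is nonnegative.} Suppose that $R<0$ on a maximal open interval $I$. Then $H\neq0$
on $I$, and after a reflection $H>0$. By Eq.~\eqref{convex}, the positive function $e^{D\beta/2}$ is
increasing and concave on $I$. Hence $I$ has a finite left end, at which $R=0$ and $H>0$. By
\eqref{zeros}, $u$ changes sign there from negative to positive. Negative $u$ requires $R<0$, so $R<0$
on both sides of this point. But $u$ has a fixed sign for $R<0$, which is a contradiction.

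Thus $R\geq0$ and $u\geq0$. At a zero of $u$ we then have $u'=0$, and \eqref{zeros} shows that $u$ and
$H$ have the same zeros. By Eq.~\eqref{convex}, $e^{D\beta/2}$ is convex. The line therefore splits
into three consecutive intervals, possibly empty, on which $H<0$, $H=0$ and $H>0$. Moreover,
$NDH^2\leq\sup R$, since otherwise Eq.~\eqref{eH} would make $H$ diverge at a finite distance. Unless
the spacetime is flat, we may assume, after a reflection, that the set where $H>0$ is a nonempty
interval $(a,\infty)$.

{\it The case $n\geq D/2$.} As noted after \eqref{lower}, $u$ is bounded away from zero for large
$x$. Equation~\eqref{VW} gives $-W\geq(D-2)R/2$, which is then also bounded away from zero. By
Eq.~\eqref{eT} and $(*)$, $u$ is unbounded. This contradicts regularity.

{\it The case $n<D/2$ with $a$ finite.} Here \eqref{start} holds. By Sec.~\ref{leave}, we have $n>2$
and $\beta=b(x-a)+\mathrm{const}$ for $x\geq a$.

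{\it The case $n<D/2$ with $a=-\infty$.} Every unit interval contains a point where
$|u'|\leq\sup u$. Equation~\eqref{eT} gives $|u''|\leq\mathrm{const}\,(1+|u'|)$, so $u'$ and $u''$ are
bounded. The monotone function $\mathcal E$ therefore has a finite limit as $x\to-\infty$.

Take any sequence $x_j\to-\infty$. By the Arzel\`a-Ascoli theorem, a subsequence of the translates
$(u,u',H)(x+x_j)$ converges locally uniformly to a solution with constant $\mathcal E$. This solution
has $Hu'^2=0$ by \eqref{energy}. Since $H\neq0$ wherever $u>0$, its $u$ is constant. By
Eqs.~\eqref{eT} and \eqref{eC}, it is either $(0,0,0)$ or $(u_*,0,k)$. The limit set of a bounded
trajectory is connected, so $(u,u',H)$ tends to one of these two points as $x\to-\infty$.

If the limit is $(0,0,0)$, then \eqref{start} holds, so $n\leq2$ and $\beta$ is a translate of $b$.
If it is $(u_*,0,k)$, the nonincreasing function $\mathcal E$ starts from its smallest possible value
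$U(u_*)$. Then $u\equiv u_*$, and the spacetime is AdS.

The interval where $H<0$ is treated in the same way. All the solutions that remain possible were
constructed in Sec.~\ref{leave}, and their pieces join without a source. This proves the main result.

\medskip\noindent{\bf Theorem 2.} {\it Let $D\geq3$, $\alpha>0$ and $n>1$. Up to shifts and
reflections of $x$ and an additive constant in $\beta$, the regular vacuum solutions \eqref{metric}
with $\kappa=0$ are exactly the following:
\begin{itemize}
\item[(i)] Minkowski space, $\beta=0$, for every $n$;
\item[(ii)] AdS space, $\beta=kx$, and the wall $\beta=b(x)$ between Minkowski and AdS spaces,
for $1<n<D/2$;
\item[(iii)] the branes $\beta=b(|x|-\ell)$ with $\ell\geq0$, for $2<n<D/2$.
\end{itemize}
In particular, a flat vacuum brane of nonconstant curvature with AdS asymptotics on both sides exists
if and only if $2<n<D/2$. It is necessarily reflection symmetric, and its only parameter is the width
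$2\ell$ of the flat layer at its center.}
\medskip

Such branes exist in every dimension $D\geq5$ and in no lower one. They are geodesically complete:
since $\beta\geq0$, conservation of the momenta along the brane keeps all components of the velocity
bounded.

By Eq.~\eqref{series}, the brane with $\ell=0$ is real analytic exactly when $\nu$ is an even integer,
that is, when
\[
 n=2+\frac1j,\qquad \nu=2j+2,\qquad j=1,2,\dots
\]
In five dimensions this allows $n=7/3,\,9/4,\dots$. For $D\geq7$ it includes the polynomial
Lagrangian $F=R-\alpha R^3$, for which
\[
 \beta=\frac{N-1}{1728\,\alpha N^2}\,x^4+O(x^8).
\]

\subsection{Several warp factors}
\label{several}

Ref.~\cite{DFNO} allowed two different warp factors. More generally, consider vacuum solutions
\[
 ds^2=\sum_{\mu=0}^{N-1}\eta_{\mu\mu}\,e^{2\beta_\mu(x)}(dx^\mu)^2-dx^2
\]
defined on the whole line, with all $\beta_\mu$ of class $C^2$ and $\beta_\mu'$, $\beta_\mu''$
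bounded. We show that this adds nothing to Theorem~2.

Let $\beta$ be the mean of the $\beta_\mu$, and put $H=\beta'$, $s_\mu=\beta_\mu'-H$ and
$\Sigma=\sum_\mu s_\mu^2$. Now $R_\mu^\mu=\beta_\mu''+NH\beta_\mu'$ (no sum) and
$R_N^N=N(H'+H^2)+\Sigma$. The trace equation \eqref{eT} is unchanged, and the differences of the
diagonal components of Eq.~\eqref{field} give
\begin{equation}
 e^{N\beta}\Phi s_\mu=c_\mu=\mathrm{const},\qquad
 \Phi''-H\Phi'+\left[(N-1)H'+\Sigma\right]\Phi=0 .
 \label{shear}
\end{equation}
Where $\Phi\neq0$, define $\omega=e^{-\beta}|\Phi|^{-1/(N-1)}$. The second equation then reads
\begin{equation}
 \left(e^\beta\omega'\right)'=\frac{e^\beta\omega}{N-1}
 \left[\frac{N}{N-1}\frac{\Phi'^2}{\Phi^2}+\Sigma\right]\geq0 .
 \label{cth}
\end{equation}
This is the usual monotonicity of domain walls~\cite{FGPW}, written for the Einstein-frame metric.
Note also that $W=-DV/2\neq0$ at a zero of $\Phi$.

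Suppose that some $c_\mu\neq0$. Then $\Phi\neq0$ and $\Sigma>0$ everywhere. Since $s_\mu$ is bounded,
$e^{N\beta}|\Phi|=e^\beta\omega^{1-N}$ is bounded away from zero. By \eqref{cth}, after a reflection,
$\omega'\geq ce^{-\beta}$ for large $x$ with some $c>0$. If $\omega\to\infty$, the lower bound just
obtained gives $e^\beta\to\infty$. If $\omega$ stays bounded, then $e^{-\beta}$ is integrable, and
again $e^\beta\to\infty$ because $H$ is bounded. In either case $|\Phi|=(e^\beta\omega)^{1-N}\to0$, so
$W$ tends to a nonzero constant. Applying $(*)$ to Eq.~\eqref{eT}, with $y=u$ or $y=-u$, we find that
$u$ is unbounded. This is a contradiction.

Hence all $c_\mu$ vanish. By Eq.~\eqref{eT}, $\Phi$ cannot vanish on an interval, so $s_\mu\equiv0$.
{\it All warp factors are proportional, and the solution is one of those in Theorem~2.}

\section{Curved brane solutions}
\label{curved}

Theorem~2 excludes flat vacuum branes for $n\leq2$. This obstruction disappears when the world volume
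is curved. Let $1<n<D/2$, and solve Eqs.~\eqref{eH} and \eqref{eT} with
\begin{equation}
 \beta(0)=H(0)=u'(0)=0,\qquad u(0)=u_0\in(0,1)\cup(n,u_*),\qquad
 \kappa=\frac{V(u_0)}{N(N-1)(1-u_0)} .
 \label{data}
\end{equation}
This value of $\kappa$ makes $\mathcal C=0$. The system is analytic for $u>0$, so the solution is
analytic near $x=0$, and it is even by uniqueness.

Equation~\eqref{Hprime} holds for either sign of $\kappa$ when $u\neq1$. It gives $H'(0)>0$ in both
ranges of $u_0$. As long as $H>0$, we have $U(u)\leq\mathcal E\leq U(u_0)$. Since $u_0<u_*$ and $U$
decreases strictly on $[0,u_*]$, this implies $u\geq u_0$. Condition~\eqref{lower} is thus satisfied,
and the Lemma applies. The curvature is not constant, because $u_0\neq u_*$.

It remains to find the range of $\kappa$. As $u_0$ runs over $(0,1)$, $\kappa$ increases from $0$ to
$\infty$. On $(n,u_*)$ we have $\kappa<0$ and $|\kappa|\propto u_0^p/(u_0-1)$, which is increasing for
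$u_0>n$. Evaluating it at the two ends, we arrive at the following statement.

\medskip\noindent{\bf Theorem 3.} {\it Let $D\geq3$, and let $n$ be any real number with $1<n<D/2$.
For every $\kappa>0$, and for every $\kappa$ in the interval
\[
 -k^2<\kappa<-\frac{\alpha^{-1/(n-1)}}{N(N-1)},
\]
there is an even, real analytic, regular vacuum solution \eqref{metric} with $\beta(0)=0$. Its scalar
curvature is positive and nonconstant, and $\beta=k|x|+\mathrm{const}+o(1)$ as $|x|\to\infty$. For
$\kappa<0$ one has $dF/dR<1-n<0$ everywhere.}
\medskip

The bound $n<D/2$ cannot be relaxed, since otherwise the theory has no AdS vacuum.

\section{Conclusion}
\label{concl}

We have determined when $R-\alpha R^n$ gravity with $\alpha>0$ and $n>1$ supports a flat vacuum thick
brane of codimension 1, and we have constructed curved ones. In summary:
\begin{itemize}
\item Flat vacuum branes with AdS space on both sides exist exactly for $2<n<D/2$. They are
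reflection symmetric and unique up to a flat central layer. Allowing different warp factors gives no
further regular solutions.
\item Existence does not depend on whether $n$ is rational. The arithmetic of $n$ affects only the
smoothness at the center, and the brane without a flat layer is analytic for $n=2+1/j$.
\item The family \eqref{old} exists in every dimension for all $1<n<D/2$, but it is supported by a thin
brane with the tension \eqref{tension}. In the range $1<n<2$ proposed in Ref.~\cite{DFS}, the only
regular vacuum solution with a flat world volume and nonconstant curvature is a wall between Minkowski
and AdS spaces.
\item Analytic vacuum branes with a de Sitter world volume exist for all $1<n<D/2$, however small the
curvature of the world volume. Branes with an AdS world volume exist in the same range of $n$.
\end{itemize}

These are results on existence and uniqueness, and we have not studied stability. On the flat branes,
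old and new, $dF/dR$ falls from $1$ at the center to $1-u_*<0$ at infinity. The effective
gravitational coupling therefore changes sign, although the metric is analytic where it does so. No
choice of $F$ avoids a zero of $\Phi$ on a flat vacuum brane whose warp factor grows toward AdS vacua
with $\Phi\neq0$ on both sides. Without such a zero, $e^\beta\omega'$ would pass from positive to
negative values, contrary to \eqref{cth}.

The de Sitter branes share this change of sign, whereas the AdS branes of Theorem~3 do not. For the
latter, reversing the overall sign of the action, which leaves the vacuum equations unchanged, makes
the coupling positive everywhere. They are thus the natural starting point for a study of
perturbations.

\begin{thebibliography}{99}

\bibitem{RS}
L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ {\bf 83}, 4690 (1999).

\bibitem{review}
V.~Dzhunushaliev, V.~Folomeev, and M.~Minamitsuji, Rept.\ Prog.\ Phys.\ {\bf 73}, 066901 (2010).

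\bibitem{DT}
A.~De Felice and S.~Tsujikawa, Living Rev.\ Relativity {\bf 13}, 3 (2010).

\bibitem{LLW}
H.~Liu, H.~L\"u, and Z.-L.~Wang, JHEP {\bf 1202}, 083 (2012), arXiv:1111.6602.

\bibitem{ZL}
Y.~Zhong and Y.-X.~Liu, Eur.\ Phys.\ J.\ C {\bf 76}, 321 (2016), arXiv:1507.00630.

\bibitem{Guo}
H.~Guo, C.-L.~Wang, Y.-T.~Lu, Y.~Sun, and L.-L.~Wang, arXiv:2410.11310.

\bibitem{DFKK}
V.~Dzhunushaliev, V.~Folomeev, B.~Kleihaus, and J.~Kunz, JHEP {\bf 1004}, 130 (2010),
arXiv:0912.2812.

\bibitem{DFNO}
V.~Dzhunushaliev, V.~Folomeev, G.~Nurtaeva, and S.~D.~Odintsov, arXiv:1908.01312.

\bibitem{DFS}
V.~Dzhunushaliev, V.~Folomeev, and A.~Serikbolova, arXiv:1912.13395.

\bibitem{PPD}
M.~Parry, S.~Pichler, and D.~Deeg, JCAP {\bf 0504}, 014 (2005), arXiv:hep-ph/0502048.

\bibitem{DSS}
N.~Deruelle, M.~Sasaki, and Y.~Sendouda, Prog.\ Theor.\ Phys.\ {\bf 119}, 237 (2008),
arXiv:0711.1150.

\bibitem{Arodz}
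H.~Arod\'z, Acta Phys.\ Polon.\ B {\bf 33}, 1241 (2002).

\bibitem{Carloni}
S.~Carloni, arXiv:1505.06015.

\bibitem{ACU}
A.~Alho, S.~Carloni, and C.~Uggla, arXiv:1607.05715.

\bibitem{BF}
P.~Breitenlohner and D.~Z.~Freedman, Annals Phys.\ {\bf 144}, 249 (1982).

\bibitem{CL}
E.~A.~Coddington and N.~Levinson, {\it Theory of Ordinary Differential Equations}
(McGraw-Hill, New York, 1955), Chap.~13.

\bibitem{FGPW}
D.~Z.~Freedman, S.~S.~Gubser, K.~Pilch, and N.~P.~Warner,
Adv.\ Theor.\ Math.\ Phys.\ {\bf 3}, 363 (1999).

\end{thebibliography}
\end{document}
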